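# Degrees of Categoricity on a Cone for Separable Objects

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study how hard it is, on a cone of Turing degrees, to compute isomorphisms between presentations of an uncountable object. Every separable metric structure, every compact metrizable space, and every point under a continuous action of a Polish group has a strong degree of categoricity on a cone, of the form $\mathbf 0^{(\alpha)}$. When $\alpha$ is finite, each copy has a least degree of isomorphism, and the degrees that occur are exactly the $\alpha$-CEA degrees. For Banach spaces up to linear isomorphism the conclusion fails already for Hilbert space: relative to every oracle, its categoricity spectrum consists exactly of the PA degrees.

## 1. Introduction

Csima and Harrison-Trainor [CHT] proved that, on a cone, every countable structure has a strong degree of categoricity of the form $\mathbf 0^{(\alpha)}$. They read this as a statement about natural structures, since arguments about such structures relativize. Most natural objects of analysis, topology and dynamics are uncountable, however. We show that the same principle holds for every classification problem given by a continuous action of a Polish group, and that it fails for one of the first examples outside this class.

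**Definition 1.1.** A *separable object* $\mathcal A$ is one of the following.

(a) A nonempty complete separable metric space with countably many continuous real-valued predicates. An operation $F$ is represented by the predicate $\operatorname{dist}(F(\bar x),y)$. A copy is given by the values of the metric and the predicates on a dense sequence. Isomorphisms are the surjective isometries that preserve the predicates.

(b) A nonempty compact metrizable space. A copy is a homeomorphic metric space, given by the distances on a dense sequence (the *Polish* convention), or by these together with a finite $2^{-n}$-net for each $n$ (the *compact* convention). Either convention may be used. Isomorphisms are homeomorphisms, and computing one means computing it in both directions.

(c) A point of a Polish space on which a Polish group $G$ acts continuously. Its copies are the points of its orbit. An isomorphism from $x$ to $x'$ is a $g\in G$ with $gx=x'$.

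Case (a) includes countable structures, separable Banach spaces up to linear isometry, and separable $C^*$-algebras. Case (c) includes measure-preserving transformations, unitary operators, and homeomorphisms of a compact metric space, each up to conjugacy.

**Definition 1.2.** The *categoricity spectrum* of $\mathcal A$ relative to $\mathbf d$ is the set of degrees $\mathbf a\ge\mathbf d$ that compute an isomorphism between any two $\mathbf d$-computable copies. Its least element $\mathbf c$, if there is one, is the *degree of categoricity* relative to $\mathbf d$. It is *strong* if there are two $\mathbf d$-computable copies such that every $\mathbf a\ge \mathbf d$ computing an isomorphism between them satisfies $\mathbf a\ge\mathbf c$.

For countable structures these notions are due to Fokina, Kalimullin and R. Miller [FKM]. Without relativization, a structure may have no degree of categoricity [RM], and many degrees other than jumps occur [CN, CR].

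For uncountable objects, the known degrees come from case-by-case analysis. Hilbert space is computably categorical up to isometry [PR]. McNicholl and Stull [MS] showed that for computable $p\ne2$, each computable copy of $\ell_p$ has a least degree of isometry, and that these degrees are exactly the c.e. degrees. Brown and McNicholl [BM] showed that $\ell_p\oplus_p L_p$ then has degree of categoricity $\mathbf 0''$. Harrison-Trainor and Melnikov [HM] gave arithmetical bounds for closed surfaces. Melnikov and Montalbán [MM] developed computable categoricity and computable dimension in the setting (c).

Our main result applies to all of these objects.

**Theorem 1.3.** *For every separable object $\mathcal A$ there is a countable ordinal $\alpha$ such that, for all $\mathbf d$ on a cone, $\mathcal A$ has strong degree of categoricity $\mathbf d^{(\alpha)}$ relative to $\mathbf d$.*

We call $\alpha$ the *rank* of $\mathcal A$. It has a topological definition, and the Borel class of the set of copies determines it to within one (Proposition 3.5). For example, if that set is $\mathbf\Pi^0_{n+2}$-complete, then the rank is $n$. The proof also extends McCoy's theorem [Mc] to all separable objects and all levels.

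**Corollary 1.4.** *Let $\mathcal A$ be a separable object and $\xi$ a countable ordinal. For $\mathbf d$ on a cone, the number of $\mathbf d$-computable copies of $\mathcal A$ up to $\mathbf d^{(\xi)}$-computable isomorphism is $1$ or infinite.*

The second result concerns a single copy. A continuous function need not have a Turing degree [JM], so it is not clear that a least degree of isomorphism should exist.

**Theorem 1.5.** *Let $\mathcal A$ have finite rank $n$. For $\mathbf d$ on a cone and every $\mathbf d$-computable copy $\mathcal B$, there is a least degree above $\mathbf d$ that computes an isomorphism between $\mathcal A$ and $\mathcal B$. The degrees that arise are exactly those that are $n$-CEA over $\mathbf d$.*

For infinite rank we obtain only a least continuous degree (Lemma 2.3). We do not know whether it must be a Turing degree.

The third result shows that Theorem 1.3 does not extend to all natural notions of isomorphism.

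**Theorem 1.6.** *Consider $\ell_2$ as a real Banach space up to linear homeomorphism. Relative to every $\mathbf d$, its categoricity spectrum is the set of degrees that are PA over $\mathbf d$. In particular, it has no degree of categoricity relative to any oracle.*

The proof in [CHT] uses the fact that a countable structure has countably many orbits of tuples, each defined by a formula. Here the orbits may form a continuum, and a Polish group may have no proper open subgroups to play the role of parameters. We replace formulas by a transfinite sequence of topologies on the set of copies, and free tuples by open sets whose removal leaves a dense set in a coarser topology.

Such sequences of topologies were studied by Solecki [So]. Section 3 adapts Vaught's transforms and the argument of Effros [Ef]. Related Scott analyses appear in [Mo2, BDNT, Be]. The coding builds on the constructions of Ash [AK], Montalbán [Mo1] and [CHT]. Jumps can also be coded into Borel functions by the join theorems of [SS, GKN], or by the generalized Solecki dichotomy of Marks and Montalbán described in [Lu]. We use neither these results nor determinacy.

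Section 2 puts the three kinds of object into one framework, and Section 3 defines the rank. Section 4 finds least degrees of isomorphism. Section 5, which is independent of the rest, proves Theorem 1.6. Section 6 sets up true stages, and Section 7 completes the remaining proofs.

## 2. Presentations on a Cone

Each space comes with a fixed countable base. A *name* of a point is an enumeration of the basic open sets containing it. A degree *computes* the point if it computes a name. On a cone the choice of base does not matter. For each countable ordinal $\alpha$ that we use, we fix a notation $\xi\mapsto\#\xi\in\omega$ for the ordinals below $\alpha$, computable in the base of the cone.

We use the following standard facts without comment. On a suitable cone, any countably many continuous maps are uniformly computable, and any countably many open sets are uniformly c.e. Given $\mathbf\Sigma^0_{1+\alpha}$ sets $A_i$ and a degree $\mathbf d$ that computes a sequence of codes for them, $\{i:x\in A_i\}$ is c.e. in $\mathbf d^{(\alpha)}$ for each $\mathbf d$-computable $x$.

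An *$\alpha$-table over* a set $D$ is a sequence $(P_\xi)_{\xi<\alpha}$ in which $P_\xi$ is c.e., uniformly in $\#\xi$, in
$$C_\xi=D\oplus\{\langle\#\zeta,m\rangle:\zeta<\xi,\ m\in P_\zeta\}.$$
The degree of $C_\alpha$ is then *$\alpha$-CEA* over $\deg D$ [JSh]. Taking $P_\xi=C_\xi'$ gives the degree of $D^{(\alpha)}$.

**Definition 2.1.** A *presentation system* consists of:

- Polish spaces $Z$ and $X$, and a continuous map $\delta:Z\to X$;
- a compatible metric $\rho$ on $Z$, not necessarily complete;
- a countable group $\Gamma$ acting on $Z$ and $X$ by homeomorphisms, with $\delta$ equivariant;
- continuous functions $c_\gamma:X\to\mathbb R$ for $\gamma\in\Gamma$.

They must satisfy two conditions.

**(S1)** The nonempty fibres of $\delta$ are the orbits of a group of isometries of $(Z,\rho)$.

**(S2)** For $z\in Z$ and $\varepsilon>0$, the set $\{\gamma z:c_\gamma(\delta z)<\varepsilon\}$ is a dense subset of the open ball $B(z,\varepsilon)$.

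We write $Y=\delta(Z)$.

**Lemma 2.2.** *Each separable object $\mathcal A$ has a presentation system with the following properties for $\mathbf d$ on a cone. Up to $\mathbf d$-computable isomorphism, the $\mathbf d$-computable copies are the $\mathbf d$-computable points $y$ of $X$ that lie in $Y$. A degree $\mathbf a\ge\mathbf d$ computes an isomorphism between $\mathcal A$ and the copy $y$ if and only if it computes a point of $\delta^{-1}(y)$.*

*Proof.* We work above a presentation of $\mathcal A$, which in case (b) includes finite nets.

(a) Let $M$ be the underlying space. Let $Z\subseteq M^\omega$ be the $G_\delta$ set of sequences all of whose tails are dense. Any dense sequence takes this form after repeating its terms. Put
$$\rho(f,g)=\sum_i2^{-i}\min(1,\operatorname{dist}(f_i,g_i)).$$
Let $\delta(f)\in X=\mathbb R^\omega$ list the values of the metric and the predicates on tuples from $f$. The fibres are the orbits of $\operatorname{Aut}(\mathcal A)$.

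Let $\Gamma$ be the group of finitely supported permutations of the indices. Its orbits in $Z$ are dense, and $\rho(f,\gamma f)$ is a continuous function $c_\gamma$ of finitely many coordinates of $\delta(f)$. This gives (S2). A point of $\delta^{-1}(y)$ lists the values of an isomorphism on the dense sequence of the copy $y$. These values compute the isometry and its inverse.

(b) Let $M$ be the space, and first use the compact convention. Let $Z\subseteq C(M)^\omega$ consist of the sequences $z$ all of whose tails separate points. By compactness this is a $G_\delta$ set. View $z$ as an embedding $M\to\mathbb R^\omega$, and let $\delta(z)=z(M)$, a point of the space $X$ of compact subsets of $\mathbb R^\omega$. Put
$$\rho(z,z')=\sum_i2^{-i}\min(1,\|z_i-z_i'\|_\infty).$$
The homeomorphisms of $M$, acting by composition, give (S1).

Let $\Gamma$ be generated by the shears
$$u\mapsto u+(q_0(u),\dots,q_{n-1}(u),0,0,\dots)$$
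of $\mathbb R^\omega$. Here each $q_i$ is a rational polynomial in the coordinates $u_j$ with $j\ge n$, truncated to a symmetric rational interval. Let $c_\gamma$ be the constant $\sum_i2^{-i}\min(1,\sup_u|\gamma(u)_i-u_i|)$, so that $\rho(z,\gamma z)\le c_\gamma$. Given $z,z'\in Z$, the Stone–Weierstrass theorem lets us approximate $z_i'-z_i$ by $q_i\circ z$ for $i<n$, truncating just above $\|z'_i-z_i\|_\infty$. So $\gamma z$ can be made arbitrarily close to $z'$, with $c_\gamma$ exceeding $\rho(z,z')$ by arbitrarily little. This gives (S2).

For the Polish convention use pairs $(z,f)$, with $z$ as above and $f\in M^\omega$ as in (a). Let $\delta(z,f)=(z(f_j))_j\in(\mathbb R^\omega)^\omega$, and fix a compatible metric $\rho_X$ on this space. Use the metric
$$\rho(z,z')+\rho_X(\delta(z,f),\delta(z',f')).$$
It is compatible because each $z$ is an embedding. It is invariant under the maps $(z,f)\mapsto(zh^{-1},hf)$ for $h\in\operatorname{Homeo}(M)$, whose orbits are the fibres. Use the product of the two groups above, with $c_{(\gamma,\pi)}(x)=c_\gamma+\rho_X(x,(\gamma,\pi)x)$. Approximating the two coordinates separately gives (S2).

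Now consider a copy with dense sequence $(y_i)$, each term repeated infinitely often. It embeds in $\mathbb R^\omega$ by $u\mapsto(\operatorname{dist}(u,y_i))_i$. This map and its inverse are computable from the copy, and it yields a point of $Y$. Conversely, a point of $Y$ is a copy in the metric of $\mathbb R^\omega$. Since $M$ is effectively compact, computing an embedding of $M$ is the same as computing it as a point of $C(M)^\omega$, and its inverse is then computable too.

(c) Let $x_0\in X$ be the given point. Take $Z=G$ with a compatible right-invariant metric, and $\delta(g)=gx_0$. Right translations by the stabilizer give (S1). A countable dense subgroup $\Gamma$, acting on the left, with $c_\gamma=\rho(\gamma,1)$, gives (S2). ∎

Fix a presentation system. For $y,y'\in Y$, let $\rho(y,y')$ be the distance between their fibres. By (S1) it equals the distance from any point of the first fibre to the second fibre. As the fibres are closed, it is a metric, and $\delta$ maps $B(z,\varepsilon)$ onto $B(\delta z,\varepsilon)$.

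Let $\tau$ be the topology of this metric. The map $\delta:Z\to(Y,\tau)$ is continuous and open. Hence $\tau$ refines the topology inherited from $X$, and $\Gamma$ acts on $(Y,\tau)$ by homeomorphisms. A separable metrizable image of a Polish space under a continuous open map is Polish [Ke, 8.19], so $(Y,\tau)$ is Polish. From (S2) we get
$$\{\gamma y:c_\gamma(y)<\varepsilon\}\text{ is a dense subset of }B(y,\varepsilon).\tag{$*$}$$
In particular, every $\Gamma$-orbit is dense. From now on, unqualified topological terms in $Y$ refer to $\tau$.

**Lemma 2.3.** *On a cone, a degree computes a point of $\delta^{-1}(y)$ if and only if it computes a $\tau$-name of $y$.*

*Proof.* One direction is the continuity of $\delta$. For the other, use a $\tau$-name of $y$ to search for basic open sets $N_k\subseteq Z$ with $y\in\delta(N_k)$ and $\overline{N_{k+1}}\subseteq N_k$, whose diameters in a complete metric tend to $0$. The search is effective because the sets $\delta(N)$ are open. The limit point lies in the closed set $\delta^{-1}(y)$. ∎

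Thus a copy is a point of $Y$ named in the topology of $X$, and an isomorphism amounts to a $\tau$-name of the same point.

## 3. The Rank of an Object

Let $\tau_\xi$ consist of the open subsets of $Y$ of the form $A\cap Y$ with $A\in\mathbf\Sigma^0_{1+\xi}(X)$. This is a topology because $\tau$ is second countable. The topologies $\tau_\xi$ are $\Gamma$-invariant and increase with $\xi$, and $\tau_0$ is the topology inherited from $X$. Write $\operatorname{cl}_\xi$ for closure in $\tau_\xi$.

**Lemma 3.1.** *The interior of a $\tau_\xi$-closed set $F$ is $\tau_{\xi+1}$-open.*

*Proof.* By $(*)$,
$$\{y:B(y,\varepsilon)\subseteq F\}=\bigcap_{\gamma}\big(\{y:c_\gamma(y)\ge\varepsilon\}\cup\gamma^{-1}F\big).$$
This set is $\tau_\xi$-closed. The interior of $F$ is the union of these sets over rational $\varepsilon>0$. ∎

By the Lusin–Souslin theorem every open subset of $Y$ is Borel in $X$. So $\tau_\xi=\tau$ for some countable $\xi$.

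**Definition 3.2.** The *rank* is the least $\alpha$ such that $\tau_\alpha$ and $\tau$ induce the same topology on some nonempty open set $W\subseteq Y$.

Fix such $\alpha$ and $W$. List the nonempty basic open subsets of $W$ as $N_i=A_i\cap W$, with $A_i\in\mathbf\Sigma^0_{1+\alpha}(X)$.

**Lemma 3.3.** *For $\mathbf d$ on a cone, if $y\in Y$ is $\mathbf d$-computable in $X$, then $\mathbf d^{(\alpha)}$ computes a $\tau$-name of $y$.*

*Proof.* Choose $\gamma$ with $\gamma y\in W$. Then $\mathbf d^{(\alpha)}$ enumerates $\{i:\gamma y\in A_i\}$. This gives a $\tau$-name of $\gamma y$, and hence of $y$. ∎

The next lemma takes the place of free tuples.

**Lemma 3.4.** *If $\xi<\alpha$, then every nonempty open $V\subseteq Y$ has a nonempty open subset $K$ with $V\subseteq\operatorname{cl}_\xi(V\setminus K)$.*

*Proof.* Suppose not. Then every nonempty open subset of $V$ contains a nonempty set $O\cap V$ with $O\in\tau_\xi$. Choose a ball $W'=B(y_0,\varepsilon)$ with $B(y_0,2\varepsilon)\subseteq V$.

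Let $y\in W'$ and $0<\eta<\varepsilon$. Take $O\in\tau_\xi$ with $\emptyset\ne O\cap V\subseteq B(y,\eta)$. By $(*)$ there is $\gamma$ such that the $\tau_\xi$-open set
$$N=\{y':c_\gamma(y')<\eta\text{ and }\gamma y'\in O\}$$
contains $y$. If $y'\in N\cap W'$, then $\gamma y'\in B(y',\eta)\subseteq V$, so $\gamma y'\in B(y,\eta)$. Hence $N\cap W'\subseteq B(y,2\eta)$. Thus $\tau_\xi$ and $\tau$ agree on $W'$, contradicting $\xi<\alpha$. ∎

We also need to replace Borel sets by open sets. A *graded family* is a countable family of subsets of $X$, each with a countable ordinal *level*. Sets of level $0$ are open. A set of positive level is given as the union of the complements of certain members of lower level, called its *constituents*. Any countably many $\mathbf\Sigma^0_{1+\xi}$ sets lie in a graded family with levels at most $\xi$.

Put $A^*=A\cap Y$ at level $0$, and otherwise
$$A^*=\bigcup\{\operatorname{int}(Y\setminus E^*):E\text{ a constituent of }A\}.$$
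By induction and Lemma 3.1, if $A$ has level $\xi$, then $A^*$ is $\tau_\xi$-open and differs from $A\cap Y$ by a meagre set.

**Proposition 3.5.** *The set $Y$ is $\mathbf\Sigma^0_{1+\alpha+2}$ in $X$. If it is $\mathbf\Pi^0_{1+\xi+1}$, then $\alpha\le\xi$.*

*Proof.* Let $Q$ be the set of $x\in X$ such that the sets $N_i$ with $x\in A_i$

- meet pairwise,
- include sets of arbitrarily small diameter in a fixed complete metric on $Y$, and
- all have $x$ in their closure in $X$.

Then $Q$ is $\mathbf\Pi^0_{1+\alpha+1}$ and contains $W$. For $x\in Q$ the small sets converge to a point of $Y$, which must be $x$. So $Y=\bigcup_\gamma\gamma Q$, which proves the first claim.

Now suppose that $Y$ is $\mathbf\Pi^0_{1+\xi+1}$. We first show that any countably many dense open subsets of $(Y,\tau_\xi)$ have a common point. Their intersection can be written as $\bigcap_nG_n$, where each $G_n$ is $\mathbf\Sigma^0_{1+\xi}$ in $X$ and $G_n\cap Y$ is dense and open in $\tau_\xi$. Put the $G_n$ into a graded family with levels at most $\xi$. Each $G_n^*$ is $\tau_\xi$-dense.

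Meeting one requirement at a time, choose nonempty $\tau_\xi$-open sets $O_0\supseteq O_1\supseteq\cdots$, with diameters tending to $0$ in a complete metric on $X$, so that:

- each $G_n^*$ contains some $O_k$;
- for $A$ of level $0$, some $O_k$ misses $A$ or has its closure in $X$ inside $A$;
- for $A$ of positive level, some $O_k$ misses $A^*$ or misses $E^*$ for a constituent $E$ of $A$.

Let $x\in X$ be the limit of the $O_k$. Each $A^*$ contains or misses some $O_k$. By induction on the level, $x\in A$ exactly when $A^*$ contains some $O_k$. So $x\in\bigcap_nG_n$.

Thus $Y$ is not $\tau_\xi$-meagre. Neither is any nonempty open set $U$, since countably many translates of $U$ cover $Y$. Being $\tau_\xi$-Borel, $U$ is $\tau_\xi$-comeagre in some nonempty $O\in\tau_\xi$. Then $O\setminus\overline U$ is open and $\tau_\xi$-meagre, hence empty. By regularity, every nonempty open set contains a nonempty $\tau_\xi$-open set. Lemma 3.4, with $V=Y$, now rules out $\xi<\alpha$. ∎

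**Example 3.6.** For countable structures the Borel class determines the rank [Mo2]. In general it does not. Let $\mathbb Q$, with the discrete topology, act on $\mathbb R$ by translation, and let $\ell_2$ act on $\mathbb R^\omega$ by translation. In both cases the orbit of $0$ is $F_\sigma$ and not $G_\delta$. The first has rank $0$. The second has rank $1$: norm balls are $F_\sigma$, but on no ball does coordinatewise convergence imply convergence in norm.

## 4. Isomorphisms of Least Degree

We use two facts about continuous degrees from J. Miller [JM]. First, one point is reducible to another exactly when its set of basic neighbourhoods is enumeration reducible to that of the other. Second, if a continuous degree above $\mathbf d$ is not a Turing degree, then it bounds a Turing degree that is PA over $\mathbf d$.

**Lemma 4.1.** *Let $r\in[0,1]^\omega$ be a sequence of reals that are uniformly right-c.e. in $D$. Then the continuous degree $\mathbf v$ of $(D,r)$ is a Turing degree, and it is c.e. in $D$.*

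*Proof.* We first show that every set $F$ below $\mathbf v$ is computable from $C\oplus D$ for some $D$-c.e. set $C$ below $\mathbf v$.

There is a $D$-c.e. list of axioms $(N,m,i)$, with $N$ a rational open box in finitely many coordinates, such that $F(m)=i$ exactly when $r\in N$ for some axiom $(N,m,i)$. Replace each box by all boxes whose closures it contains. Now an axiom is correct whenever its closed box contains $r$.

Let $r[s]$ be a $D$-computable rational approximation to $r$, nonincreasing in each coordinate. Let $F_s(m)$ be the value given by the first axiom for $m$, among those listed by stage $s$, whose closed box contains $r[s]$. If there is none, let it be $0$. Put
$$C=\{(m,s):\exists t>s\ \ F_t(m)\ne F_s(m)\}.$$

From $D$ and any name of $r$ we can find a stage after which $F_s(m)=F(m)$. First find an axiom for $m$ whose open box contains both $r$ and some $r[s]$. This box contains all later approximations. Each earlier axiom for $m$ with the wrong value has a coordinate in which $r$ lies outside its closed interval. If $r$ lies above the interval, so do all the approximations. If it lies below, wait until the approximation does too. So $C$ is below $\mathbf v$, and $F\le_TC\oplus D$.

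If $\mathbf v$ is a Turing degree, apply this to a set $F$ of degree $\mathbf v$. Otherwise apply it to a set $F$ that is PA over $D$. Arslanov's completeness criterion [Soa, V.5] then gives $C\oplus D\equiv_TD'$. Since $D'$ computes $r$, we get $\mathbf v=\deg D'$, a contradiction. ∎

**Theorem 4.2.** *Suppose that the rank $n$ is finite. For $\mathbf d$ on a cone and each $y\in Y$ that is $\mathbf d$-computable in $X$, there is a least degree above $\mathbf d$ that computes a $\tau$-name of $y$. It is $n$-CEA over $\mathbf d$.*

*Proof.* Put the sets $A_i$ into a graded family with levels at most $n$. For $A$ in this family and $\gamma\in\Gamma$, let
$$r_{A,\gamma}=\min(1,\rho(\gamma y,A^*)).$$
These reals depend continuously on $y$, so every $\tau$-name of $y$ computes them uniformly. By $(*)$, for $\varepsilon\le1$,
$$r_{A,\gamma}<\varepsilon\iff\exists\gamma'\ \big(c_{\gamma'}(\gamma y)<\varepsilon\text{ and }\gamma'\gamma y\in A^*\big).$$
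At level $0$, the relation $\gamma y\in A^*$ is $\mathbf d$-c.e. At a positive level, it holds exactly when $r_{E,\gamma}>0$ for some constituent $E$. So the reals of level $k$ are uniformly right-c.e. in any degree above $\mathbf d$ that computes the sequence of reals of lower level.

Applying Lemma 4.1 $n$ times, we get an $n$-CEA degree $\mathbf c$ that is the least degree above $\mathbf d$ computing the reals of level less than $n$. It remains to show that $\mathbf c$ computes a $\tau$-name of $y$.

The degree $\mathbf c$ enumerates the pairs $(i,\gamma)$ with $\gamma y\in A_i^*$. The open set $A_i^*\cap W$ differs from $N_i$ by a meagre set, so it is nonempty and contained in $\overline{N_i}$. Fix a translate $y'=\gamma_0y$ in $W$. For rational $\eta>0$ so small that $B(y',\eta)\subseteq W$, search for $i$ and $\gamma$ with
$$\operatorname{diam}_\rho N_i<\eta,\qquad c_\gamma(y')<\eta,\qquad\gamma y'\in A_i^*.$$
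They exist by $(*)$: take a small $N_i$ whose closure lies in $B(y',\eta)$. For any such pair we have $\gamma y'\in\overline{N_i}$, so $N_i\subseteq B(y',2\eta)$. This computes a $\tau$-name of $y'$, and hence of $y$. ∎

## 5. No Degree of Categoricity on Any Cone

In this section we prove Theorem 1.6. A $\mathbf d$-computable copy of $\ell_2$ is now a Banach space linearly homeomorphic to $\ell_2$. It comes with a sequence of vectors with dense span, and the norm is uniformly $\mathbf d$-computable on their rational linear combinations.

Fix $D\in\mathbf d$. A degree $\mathbf a\ge\mathbf d$ is *PA over* $\mathbf d$ if it computes a function $g:\omega\to\{0,1\}$ with $g(e)\ne\Phi_e^D(e)$ for all $e$. Such a degree computes a member of each nonempty $\Pi^0_1(D)$ subset of $[-1,1]^\omega$, and there is no least such degree [JSo].

We begin with a finite-dimensional space whose norm can be revealed one vector at a time, although no good inner product can be. The idea is suggested by the unboundedness of triangular truncation [KP].

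Fix $k$. List the nodes of the binary tree $2^{\le k}$ as $I_1,I_2,\dots$ in post-order: first the subtree at $I0$, then the subtree at $I1$, then $I$. Take a basis vector $u_I$ for each leaf $I$. Suppose that the internal nodes carry signs $\sigma_I=\pm1$. For a leaf, let $x_I=u_I$ and let $\varphi_I$ be its coordinate functional. For an internal node, put
$$x_I=x_{I0}+\sigma_Ix_{I1},\qquad\varphi_I=\tfrac34(\varphi_{I0}+\sigma_I\varphi_{I1}).$$
At the root, $\varphi_\emptyset(x_\emptyset)=(3/2)^k$.

Let $E_n$ be the span of the $u_I$ for the leaves among $I_1,\dots,I_n$, and put
$$|v|_n=\Big(\sum_{j\le n}\varphi_{I_j}(v)^2\Big)^{1/2}.$$
This is a Euclidean norm on $E_n$. It uses only the signs of the first $n$ nodes.

**Lemma 5.1.** *If $v\in E_n$ and $n\le n'$, then $|v|_n\le|v|_{n'}\le5|v|_n$.*

*Proof.* The first inequality is clear. Each subtree is an interval of the list, so a node $J$ after $I_n$ with $\varphi_J(v)\ne0$ is an ancestor of $I_n$. Let $J_0=I_n$, and let $J_1,\dots,J_l$ be its successive ancestors among the first $n'$ nodes. Put $a_i=|\varphi_{J_i}(v)|$. For $i<l$, let $b_i$ be the corresponding number for the sibling of $J_i$. It vanishes unless that sibling precedes $I_n$.

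Let $a$ and $b$ be the Euclidean lengths of $(a_1,\dots,a_l)$ and $(b_0,\dots,b_{l-1})$. Then $a_0^2+b^2\le|v|_n^2$. From $a_{i+1}\le\frac34(a_i+b_i)$ we get $a\le\frac34(a_0+a+b)$. Hence $a\le3(a_0+b)\le3\sqrt2\,|v|_n$, and
$$|v|_{n'}^2=|v|_n^2+a^2\le19|v|_n^2.\qquad∎$$

For $v\in E_n$ define
$$\|v\|=\min\Big\{\sum_{j\le n}|v_j|_j:\ v=\sum_{j\le n}v_j,\ v_j\in E_j\Big\}.$$

**Lemma 5.2.** *This norm does not depend on the choice of $n$ with $v\in E_n$. On $E_n$ it is uniformly computable from the signs of the first $n$ nodes, and it satisfies $\frac15|v|_n\le\|v\|\le|v|_n$. Moreover, $\|u_I\|\le1$ for every leaf $I$.*

*Proof.* If $v\in E_n$ and $v=\sum_{j\le n+1}v_j$, then $v_{n+1}\in E_n$. Since $|v_{n+1}|_n\le|v_{n+1}|_{n+1}$, merging this term into $v_n$ does not increase the sum. So $n$ does not matter.

In the minimum we may restrict $v_1,\dots,v_{n-1}$ to have coordinates bounded by $|v|_n$, and they determine $v_n$. So the minimum is computable. The lower bound follows from $|v|_n\le\sum|v_j|_n\le5\sum|v_j|_j$, and the upper bound from taking $v_n=v$. Finally, $|u_{I_j}|_j=1$ when $I_j$ is a leaf. ∎

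*Proof of Theorem 1.6.* Let $\mathbf a$ be PA over $\mathbf d$. Take a $\mathbf d$-computable copy with distinguished vectors $v_i$, scaled to have norm at most $1$. For some rational $c>0$, there is a symmetric matrix $(g_{ij})$ with entries in $[-1,1]$ such that
$$c\,\Big\|\sum t_iv_i\Big\|^2\le\sum t_it_jg_{ij}\le\Big\|\sum t_iv_i\Big\|^2$$
for all finite rational sequences $(t_i)$. These matrices form a $\Pi^0_1(D)$ class, so $\mathbf a$ computes one. It defines an equivalent inner product. An $\mathbf a$-computable infinite-dimensional Hilbert space has an $\mathbf a$-computable orthonormal basis [PR, Chapter 4]. So $\mathbf a$ computes an isomorphism with $\ell_2$.

For the converse we build one copy $\mathcal B$. For every $k$, and every assignment of indices $e_I$ to the internal nodes of $2^{\le k}$, run a process that goes through the nodes in order.

- At a leaf $I$, it enumerates $u_I$.
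- At an internal node $I$, it waits for $\Phi^D_{e_I}(e_I)$ to halt with a value $i\in\{0,1\}$, and then sets $\sigma_I=(-1)^i$.

If the process passes exactly $n$ nodes, it produces the space $(E_n,\|\cdot\|)$. Let $\mathcal B$ be the $\ell_2$-sum of all these spaces. By Lemma 5.2, it is a $\mathbf d$-computable copy of $\ell_2$.

Suppose that $\mathbf a\ge\mathbf d$ computes an isomorphism $S:\mathcal B\to\ell_2$, and that $\|S\|,\|S^{-1}\|\le L$. When a process arrives at an internal node $I$, the vectors $x_{I0}$ and $x_{I1}$ are already defined. By approximating their images, $\mathbf a$ computes a sign $\hat\sigma_I$ with
$$\hat\sigma_I\langle Sx_{I0},Sx_{I1}\rangle\le1.$$
Call $I$ *matched* if the process passes it with $\sigma_I=\hat\sigma_I$. At a matched node,
$$\|Sx_I\|^2\le\|Sx_{I0}\|^2+\|Sx_{I1}\|^2+2.$$
So if all internal nodes of a process are matched, then
$$\frac{(9/4)^k}{25L^2}\le\|Sx_\emptyset\|^2\le2^k(L^2+2).$$
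Fix $k$ so large that this is impossible. Number the internal nodes $1,\dots,m$ in the order in which they are visited.

Suppose that $\mathbf a$ is not PA over $\mathbf d$. We adapt the argument that bounded diagonally noncomputable functions have PA degree [Jo]. We claim that for each $j\le m$, given $e_{j+1},\dots,e_m$, the degree $\mathbf a$ can uniformly find $e_1,\dots,e_j$ such that the process with indices $e_1,\dots,e_m$ has its first $j$ internal nodes matched.

This is trivial for $j=0$. Assume it for $j<m$, and let $e_{j+2},\dots,e_m$ be given. For each $e$, apply the claim with $e_{j+1}=e$. The resulting process arrives at internal node $j+1$. Let $(-1)^{g(e)}$, with $g(e)\in\{0,1\}$, be the sign $\hat\sigma$ computed there. The function $g$ is total and $\mathbf a$-computable, so some $e$ satisfies $g(e)=\Phi_e^D(e)$. Search for such an $e$. Its process has $j+1$ matched nodes.

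The case $j=m$ contradicts the choice of $k$. ∎

## 6. True Stages for Tables

We need a variant of the true stage relations of [Mo1] and [DGHT]. It applies to any table. Property (T3) will let each stage attend to only finitely many levels, so that limit ordinals need no separate treatment in the construction.

**Lemma 6.1.** *Given an $\alpha$-table over $D$, there are uniformly $D$-computable partial orders $\le_\xi$ on $\omega$, for $\xi\le\alpha$, and an infinite set $T$, with the following properties.*

**(T1)** *$\le_0$ is the usual order. The orders decrease with $\xi$, and at a limit the order is the intersection of the earlier ones. Also $0\le_\alpha s$ for all $s$.*

**(T2)** *If $r\le s\le_\xi t$ and $r\le_\zeta t$, where $\zeta\le\xi+1$, then $r\le_\zeta s$.*

**(T3)** *If $t<_\xi s$ and $t\not\le_{\xi+1}s$, then $r\le_{\xi+1}s$ for some $r$ with $\#\xi\le r<t$.*

**(T4)** *If $s\in T$ and $r\le s$, then $r\in T$ if and only if $r\le_\alpha s$. Moreover, $T\oplus D\equiv_TC_\alpha$.*

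*Proof.* Identify sets with their characteristic functions. By recursion on $s$, and for fixed $s$ on $\xi$, we define a finite set $P_\xi[s]$ and a string $p_\xi(s)$, which is the guess at $P_\xi$.

- $r<_\xi s$ means that $r<s$ and $p_\zeta(r)$ is an initial segment of $P_\zeta[s]$ for every $\zeta<\xi$. Let $h_\xi(s)$ be the number of such $r$.
- $P_\xi[s]$ is the set produced in $s$ steps by the enumeration procedure for $P_\xi$, using only oracle answers supplied by $D$ and by the strings $p_\zeta(s)$ with $\zeta<\xi$.
- $p_\xi(s)$ is the initial segment of $P_\xi[s]$ of length $\max(0,h_{\xi+1}(s)-\#\xi)$.

The string $p_\xi(s)$ is empty unless $\#\xi<s$. So each stage is a finite $D$-computation. Property (T1) is immediate.

By induction on $\xi$, the relation $\le_\xi$ is transitive, and
$$r\le_\xi s\ \Longrightarrow\ p_\zeta(r)\subseteq p_\zeta(s)\text{ for all }\zeta<\xi.\tag{1}$$
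For $\xi<\alpha$ it follows that $P_\xi[r]\subseteq P_\xi[s]$. At the successor step, argue by induction on the largest stage involved. If $r<_{\xi+1}s$, transitivity up to $s$ gives $h_{\xi+1}(r)<h_{\xi+1}(s)$, so $p_\xi(r)\subseteq p_\xi(s)$. Hence $s<_{\xi+1}t$ implies $r<_{\xi+1}t$.

Property (T2) follows by induction on $\zeta$. If $r\le_\zeta s\le_\zeta t$, then $P_\zeta[r]\subseteq P_\zeta[s]\subseteq P_\zeta[t]$. An initial segment of both outer sets is an initial segment of the middle one. In particular, the $<_\xi$-predecessors of any stage form a chain.

For (T3), the string $p_\xi(t)$ is nonempty, so $h_\xi(t)>\#\xi$. Take $r<_\xi t$ with $h_\xi(r)=\#\xi$. Then $r\ge\#\xi$, and $p_\xi(r)$ is empty, so $r\le_{\xi+1}s$.

For (T4), let $T_\xi$ be the set of stages whose guesses at all levels below $\xi$ are correct. We show by induction that $T_\xi$ is infinite, and that for $s\in T_\xi$ and $r\le s$ we have $r\in T_\xi$ if and only if $r\le_\xi s$. It follows that along $T_\xi$ the guesses at each lower level have unbounded length. Hence, for $\xi<\alpha$, the sets $P_\xi[s]$ increase to $P_\xi$ along $T_\xi$.

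At $\xi+1$, the equivalence follows from (1) and the inclusions $P_\xi[r]\subseteq P_\xi[s]\subseteq P_\xi$. Suppose that $T_{\xi+1}$ has only $n$ elements. Choose $s_0$ beyond them such that $P_\xi[s]$ is correct below $n$ for all $s\ge s_0$ in $T_\xi$. Choose $t\ge s_0$ in $T_\xi$ with $P_\xi[t]$ correct below $s_0$.

Let $u$ be least with $u\le_{\xi+1}t$ and $u\notin T_{\xi+1}$. Then $u\in T_\xi$. The string $p_\xi(u)$ is an incorrect initial segment of $P_\xi[t]$ of length at most $u$, so $u\ge s_0$. By minimality, $h_{\xi+1}(u)\le n$. So $p_\xi(u)$ is correct after all, a contradiction.

At a limit $\lambda$, the equivalence is inherited. Given $n$, choose $\zeta<\lambda$ above all $\xi<\lambda$ with $\#\xi<n$. The first $n$ elements of $T_\zeta$ make empty guesses at all levels in $[\zeta,\lambda)$, so they lie in $T_\lambda$.

Finally, let $T=T_\alpha$. The set $C_\alpha$ can check the finitely many guesses of a stage. Conversely, the guesses along $T$ recover $C_\alpha$. ∎

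## 7. Proof of Theorem 1.3

All the remaining claims follow from one construction.

**Theorem 7.1.** *Fix a presentation system of rank $\alpha$. For all $\mathbf d$ on a cone, and every $\mathbf c$ that is $\alpha$-CEA over $\mathbf d$, there is $y\in Y$ such that*

1. *$y$ is $\mathbf d$-computable as a point of $X$, and*
2. *a degree $\mathbf a\ge\mathbf d$ computes a $\tau$-name of $y$ if and only if $\mathbf a\ge\mathbf c$.*

*Proof.* If $\alpha=0$, take any fixed $y$ and work above a $\tau$-name of it. So assume $\alpha>0$. Apply Lemma 6.1 to a table for $\mathbf c$ over $D\in\mathbf d$. Fix complete compatible metrics on $Y$ and $X$.

At stage $s$ we choose nonempty basic open sets $K_s\subseteq Y$ and $O_s\subseteq X$, each of diameter at most $2^{-s}$. The point $y$ will lie in every $O_s$, and it will lie in $K_s$ exactly when $s\in T$. For $r\le s$ put
$$U_r^s=K_r\setminus\bigcup_{r<u\le s}\overline{K_u}.$$
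For fixed $s$, these open sets are pairwise disjoint. We maintain four conditions, in which $\xi<\alpha$.

**(C1)** $K_s\subseteq O_s\subseteq O_{s-1}$, where $O_{-1}=X$.

**(C2)** For $r<s$, we have $\overline{K_s}\subseteq K_r$ if $r\le_\alpha s$, and $K_s\cap K_r=\emptyset$ otherwise.

**(C3)** If $\#\xi\le r$ and $r\le_{\xi+1}s$, then $K_s\subseteq\operatorname{cl}_\xi K_r$.

**(C4)** If $\#\xi\le r\le s$, then $K_r\subseteq\operatorname{cl}_\xi U_r^s$.

*Construction.* At stage $0$ let $V=Y$. At a stage $s>0$, let $t$ be the largest stage with $t<_\alpha s$, and put
$$V=U_t^{s-1}\cap O_{s-1}\cap\bigcap\{\operatorname{int}\operatorname{cl}_\xi K_r:\ \#\xi\le r\text{ and }r<_{\xi+1}s\}.\tag{2}$$
This is a finite intersection of open sets.

**Claim.** *$V$ is nonempty.*

*Proof.* Let $s>0$. For $\xi\le\alpha$, let $t_\xi$ be the largest stage with $t_\xi<_\xi s$. These stages are nonincreasing in $\xi$. List their values as
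$$s-1=s_0>s_1>\dots>s_k=t.$$
By (T1) there is a greatest $\xi_j$ with $t_{\xi_j}=s_j$. Thus $\xi_0<\dots<\xi_k=\alpha$, and $s_{j+1}=t_{\xi_j+1}$ for $j<k$.

Write $U_j=U_{s_j}^{s-1}$. Let $V_j$ be the intersection of $O_{s-1}\cap Y$ with those sets $\operatorname{int}\operatorname{cl}_\xi K_r$ in (2) that have $\xi<\xi_j$. By Lemma 3.1, $V_j$ is $\tau_{\xi_j}$-open. Since $V=U_k\cap V_k$, it suffices to show by induction that $U_j$ meets $V_j$.

Suppose that $\operatorname{int}\operatorname{cl}_\xi K_r$ occurs in (2) and $t_{\xi+1}=s_j$. Then $r\le_{\xi+1}s_j$ by (T2). By (C3), the open set $K_{s_j}$ lies in $\operatorname{int}\operatorname{cl}_\xi K_r$. Together with (C1), this gives
$$U_0=K_{s-1}\subseteq V_0,\qquad U_{j+1}\cap V_j\subseteq V_{j+1}\quad(j<k).\tag{3}$$

Now let $j<k$, and suppose that $U_j$ meets $V_j$. By (T2), $s_{j+1}\le_{\xi_j+1}s_j$. By (T3), applied to $s_j$ and $s$, we have $\#\xi_j\le s_{j+1}$. So (C3) and (C4) give
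$$U_j\subseteq\operatorname{cl}_{\xi_j}K_{s_{j+1}}\subseteq\operatorname{cl}_{\xi_j}U_{j+1}.$$
As $V_j$ is $\tau_{\xi_j}$-open, it meets $U_{j+1}$. By (3), so does $V_{j+1}$. ∎

Let $\eta$ be the largest $\xi<\alpha$ with $\#\xi\le s$, or $0$ if there is none. By Lemma 3.4, choose a nonempty open $K\subseteq V$ with $V\subseteq\operatorname{cl}_\eta(V\setminus K)$. Around a point of $K$, choose basic sets $K_s$ and $O_s$ of diameter at most $2^{-s}$, with
$$\overline{K_s}\subseteq K,\qquad K_s\subseteq O_s\subseteq O_{s-1}.$$

Conditions (C1) and (C3) hold by this choice. The other two are trivial at stage $0$, so let $s>0$.

For (C2), if $t<r<s$, then $r\not\le_\alpha s$ and $V$ misses $K_r$. If $r\le t$, then $r\le_\alpha s$ is equivalent to $r\le_\alpha t$. The condition then follows from $\overline{K_s}\subseteq K_t$ and (C2) at stage $t$.

For (C4), the case $r=s$ is trivial. Of the disjoint sets $U_r^{s-1}$, only $U_t^{s-1}$ loses points. It loses only points of $V$, and it retains $V\setminus K$. So its $\tau_\xi$-closure is unchanged for $\xi\le\eta$. This ends the construction.

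The requirements on $K_s$ and $O_s$ depend on a finite datum: the indices of the earlier sets, the stage $t$, and the pairs $(r,\#\xi)$ occurring in (2). Fix a function that makes a suitable choice for every datum with $V\ne\emptyset$. It does not depend on $D$ or on the table. Let the base of the cone compute this function, the notation for $\alpha$, and the inclusions between basic sets. The construction is then $D$-computable.

By (T4), (C2) and completeness, $\bigcap_{s\in T}K_s$ consists of a single point $y\in Y$. By (C1), $y$ lies in every $O_s$, which proves (1) of the theorem. The sets $K_s$ with $s\in T$ give a $\mathbf c$-computable $\tau$-name of $y$.

If $r\notin T$, choose $s>r$ in $T$. Then $r\not\le_\alpha s$, so $y\notin K_r$ by (C2). Therefore
$$T=\{r:y\in K_r\}.$$
Any degree $\mathbf a\ge\mathbf d$ that computes a $\tau$-name of $y$ can thus enumerate $T$. By (T4) it computes $T$, and so $\mathbf a\ge\mathbf c$. ∎

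*Proof of Theorem 1.3.* Let $\alpha$ be the rank of the presentation system from Lemma 2.2. By Lemmas 2.3 and 3.3, on a cone $\mathbf d^{(\alpha)}$ computes an isomorphism between $\mathcal A$ and each $\mathbf d$-computable copy, and hence between any two copies. Theorem 7.1, with $\mathbf c=\mathbf d^{(\alpha)}$, gives a copy such that every $\mathbf a\ge\mathbf d$ computing an isomorphism with $\mathcal A$ lies above $\mathbf d^{(\alpha)}$. ∎

*Proof of Theorem 1.5.* Combine Lemmas 2.2 and 2.3 with Theorems 4.2 and 7.1. ∎

*Proof of Corollary 1.4.* If $\xi\ge\alpha$, the number is $1$. If $\xi<\alpha$, each of the infinitely many degrees c.e. in and above $\mathbf d^{(\xi)}$ is $\alpha$-CEA over $\mathbf d$. Take a copy for each of them by Theorem 7.1. If two of these copies were $\mathbf d^{(\xi)}$-computably isomorphic, each of the two degrees would lie above the other. ∎
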